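\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Asymptotically shortest $k$-radius sequences\\
from the Chinese remainder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A sequence has \emph{radius $k$} if any two symbols of its alphabet can be
found in it at most $k$ positions apart. Write $f_k(n)$ for the least length
of such a sequence on $n$ symbols. Jaromczyk, Lonc and Truszczy\'nski proved
by a construction that $f_k(n)=\frac{1}{2k}n^2+O(n^{1+\varepsilon})$ for all
fixed $k$ and $\varepsilon>0$. We obtain this theorem by interleaving $2k+1$
periodic sequences whose periods are pairwise coprime. (1) For a fixed $k$,
the proof needs only the Chinese remainder theorem and the sum of a geometric
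series, and it gives the smaller error term $O(n\log n)$. (2) With prime
periods, the same construction also gives their estimates for
$k=\lfloor n^\alpha\rfloor$, $0<\alpha<1$.

\medskip
\noindent\emph{Key words:} $k$-radius sequences, interleaving, Chinese
remainder theorem
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider an alphabet $A$ of $n$ symbols and a positive integer $k$. Two
symbols are \emph{within distance $k$} in a sequence $x_1,x_2,\ldots,x_\ell$
if they are equal to $x_i$ and $x_j$ for some $i,j$ with $|i-j|\leq k$. A
sequence over $A$ is a \emph{$k$-radius sequence} if it contains all symbols
of $A$ and any two of them are within distance $k$ in it. The least length of
such a sequence is denoted by $f_k(n)$. For instance, $0,1,2,3,4,5,6,0,1,2$
is a $3$-radius sequence, so $f_3(7)\leq 10$.

The notion is due to Jaromczyk and Lonc \cite{JL}, and it comes from a
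caching problem. A $k$-radius sequence is an order of loading $n$ objects
into a first-in-first-out cache of size $k+1$ so that every two objects meet
there. A sequence of length $\ell$ has at most $k\ell$ pairs of distinct
positions at most $k$ apart, which gives the lower bound
\begin{equation}\label{lower}
f_k(n)\geq\frac1k\binom n2=\frac{n^2}{2k}-\frac{n}{2k}.
\end{equation}

The values $f_1(n)$ were found by Ghosh \cite{G}. The bound (\ref{lower})
was shown to be asymptotically tight for $k=2$ in \cite{JL}, for infinitely
many $k$ by Blackburn and McKee \cite{BK}, and for every fixed $k$ by
Blackburn \cite{Bl}, who used the Frankl--R\"odl theorem. Jaromczyk, Lonc and
Truszczy\'nski \cite{JLT} then gave a construction for all $k$. Their main
theorem states that, for fixed $k\geq1$ and $\varepsilon>0$,
\begin{equation}\label{jlt}
f_k(n)=\frac{n^2}{2k}+O\Bigl(n^{1+\frac{\ln2+\varepsilon}{\ln\ln n}}\Bigr)
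      =\frac{n^2}{2k}+O(n^{1+\varepsilon}).
\end{equation}
They also treated radii that grow with $n$, a case studied further by
D\k{e}bski and Lonc \cite{DL}. Later, D\k{e}bski, Lonc and Rz\k{a}\.zewski
\cite{DLR}, in a paper on colorings of circulant graphs, reduced the error
term for fixed $k$ to $O(n\log n)$. This is the best bound for general $k$
that we know of. We quote it from \cite{DLRb}; we have not seen the proof in
\cite{DLR}, so the comparison below is with \cite{JLT}.

Our aim is a short proof of (\ref{jlt}), with the error term $O(n\log n)$
(Theorem~\ref{thm:fixed}). From \cite{JLT} we take the plan of splitting the
alphabet into $2k+1$ classes, visiting the classes in cyclic order, and then
doing the same inside each class. In \cite{JLT} the classes have equal sizes.
The pairs from different classes are covered by means of a cycle
decomposition of a $(2k+1)$-partite graph, and the number of cycles is a sum
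of greatest common divisors, estimated by Wigert's bound for the divisor
function. Leftover symbols are treated separately, and a recurrence has to be
solved at the end. We make the sizes of the classes \emph{pairwise coprime}
instead. Each class can then just repeat its symbols in a fixed order, and
none of these steps is needed.

Coprime periods are a familiar device elsewhere. They are used to make
periodic wake-up schedules meet \cite{DC}, and to build covering sequences by
interleaving \cite{CETV}. Our choice of the periods is the one behind
G\"odel's $\beta$-function \cite{Go}. An integer congruent to $1$ modulo a
factorial is also used in \cite{JLT}, as the common size of the classes.

The whole proof of Theorem~\ref{thm:fixed} is in Sections~\ref{sec:constr}
and~\ref{sec:fixed}. Section~\ref{sec:growing} is a supplement, in which we
derive the estimates of \cite{JLT} for growing $k$ from the same
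construction.

\section{Basic construction}
\label{sec:constr}

Throughout the paper, $m=2k+1$. We first bring together the symbols that lie
in different classes.

\begin{lem}\label{lem:interleave}
Let $q_0,\ldots,q_{2k}$ be distinct, pairwise coprime positive integers, none
larger than $Q$, and let $A_0,\ldots,A_{2k}$ be disjoint sets with
$|A_i|\leq q_i$. There is a sequence over $A_0\cup\cdots\cup A_{2k}$, of
length at most $mQ^2$, in which any two symbols from different sets are
within distance $k$.
\end{lem}

\begin{proof}
We may add dummy symbols to the sets and erase them at the end, since erasing
terms increases no distance. So let $A_i=\{(i,u):u\in\mathbb{Z}_{q_i}\}$. By
\emph{round $t$} we mean the $m$ terms
\[
(0,\,t\bmod q_0),\ (1,\,t\bmod q_1),\ \ldots,\ (2k,\,t\bmod q_{2k}).
\]
Write down the rounds $0,1,\ldots,T$ in this order, where
$T=\max_{i<j}q_iq_j$. As the $q_i$ are distinct, $T\leq Q(Q-1)$, so the
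length is $m(T+1)\leq mQ^2$.

Consider symbols $(i,u)$ and $(j,v)$ with $i<j$. If $j-i\leq k$, the Chinese
remainder theorem gives a $t$ with $0\leq t<q_iq_j$ such that
\[
t\equiv u\pmod{q_i}\quad\mbox{and}\quad t\equiv v\pmod{q_j}.
\]
Both symbols occur in round $t$, at distance $j-i\leq k$. If $j-i>k$, it
gives a $t$ in the same range such that
\[
t+1\equiv u\pmod{q_i}\quad\mbox{and}\quad t\equiv v\pmod{q_j}.
\]
Now $(j,v)$ occurs in round $t$ and $(i,u)$ in round $t+1\leq T$, at distance
$m-(j-i)\leq k$.
\end{proof}

For example, for $k=1$ and the sets $\{a\}$, $\{b,c\}$, $\{d,e,f\}$, the
rounds are
\[
abd\ \ ace\ \ abf\ \ acd\ \ abe\ \ acf\ \ abd .
\]

Next we apply Lemma~\ref{lem:interleave} to the residue classes modulo
$m,m^2,m^3,\ldots$\,.

\begin{lem}\label{lem:levels}
Let $n\geq1$ and $r\geq0$ be integers. Suppose that, for $j=1,\ldots,r$, the
interval $[n/m^j,Q_j]$ contains $m$ distinct, pairwise coprime integers. Then
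there is a sequence over $\{0,\ldots,n-1\}$, of length at most
$\sum_{j=1}^{r}m^jQ_j^2$, in which any two symbols that are incongruent
modulo $m^r$ are within distance $k$.
\end{lem}

\begin{proof}
Let $1\leq j\leq r$. Each of the $m^{j-1}$ residue classes of the alphabet
modulo $m^{j-1}$ splits into $m$ classes modulo $m^j$. These have at most
$\lceil n/m^j\rceil$ elements each, and the $m$ given integers are at least
$\lceil n/m^j\rceil$. So Lemma~\ref{lem:interleave} assigns to each class
modulo $m^{j-1}$ a sequence of length at most $mQ_j^2$. Concatenate all these
sequences, for all $j$. If $u\not\equiv v\pmod{m^r}$, take the least $j\geq1$
with $u\not\equiv v\pmod{m^j}$. Then $u$ and $v$ are within distance $k$ in
the sequence assigned to their common class modulo $m^{j-1}$.
\end{proof}

\section{The case of a constant radius}
\label{sec:fixed}

It remains to find $m$ pairwise coprime integers close to a given number.

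\begin{lem}\label{lem:coprime}
For every real $x>0$, the interval $[x,x+m!)$ contains $m$ distinct, pairwise
coprime integers.
\end{lem}

\begin{proof}
Take the $m$ integers of this interval that are congruent to $1$ modulo
$(m-1)!$. A prime dividing two of them divides their difference $s(m-1)!$,
where $1\leq s\leq m-1$. Hence it divides $(m-1)!$, and so it divides neither
of the two, a contradiction.
\end{proof}

\begin{thm}\label{thm:fixed}
For every fixed $k\geq1$,
\[
f_k(n)=\frac{n^2}{2k}+O(n\log n).
\]
In particular, {\rm(\ref{jlt})} holds for every $\varepsilon>0$.
\end{thm}

\begin{proof}
Let $n\geq2$, $c=m!$ and $r=\lceil\log_m n\rceil$, so that $n\leq m^r<mn$. No
two of the symbols $0,\ldots,n-1$ are congruent modulo $m^r$. By
Lemma~\ref{lem:coprime} we can use Lemma~\ref{lem:levels} with
$Q_j=n/m^j+c$, and the result is a $k$-radius sequence. Thus
\[
f_k(n)\leq\sum_{j=1}^{r}m^j\Bigl(\frac{n}{m^j}+c\Bigr)^2
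=n^2\sum_{j=1}^{r}\frac{1}{m^j}+2cnr+c^2\sum_{j=1}^{r}m^j
\leq\frac{n^2}{m-1}+2cnr+2c^2mn.
\]
Since $m-1=2k$, this bound and (\ref{lower}) give the first assertion. The
second follows because $\ln n\leq n^{\ln2/\ln\ln n}$ for large $n$.
\end{proof}

\section{The case of a growing radius}
\label{sec:growing}

When $k$ grows with $n$, the interval in Lemma~\ref{lem:coprime} is too long,
and we take primes as the periods. In this section $\delta=0.525$, and the
constants in the $O$-notation are absolute unless we say otherwise. Like
\cite{JLT}, we rely on the following result.

\begin{lem}[Baker, Harman and Pintz \cite{BHP}]\label{lem:bhp}
There is a constant $x_0$ such that each interval $[y-y^\delta,y]$ with
$y\geq x_0$ contains a prime.
\end{lem}

We also need two simple bounds obtained by grouping symbols, an idea from
\cite{JL,JLT}.

\begin{lem}\label{lem:groups}
Let $n,k,K,b$ be positive integers. Then
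\begin{itemize}
\item[\rm(i)] $f_k(n)\leq n+2n^2/k$;
\item[\rm(ii)] if $(K+1)b\leq k+1$, then
$f_k(n)\leq b\,f_K(\lceil n/b\rceil)$.
\end{itemize}
\end{lem}

\begin{proof}
Split the alphabet into $N=\lceil n/b\rceil$ groups of at most $b$ symbols.
For (ii), take a $K$-radius sequence of groups and write out the symbols of
each term. Any $K+1$ consecutive groups occupy at most $k+1$ positions, so we
get a $k$-radius sequence. For (i), use $b=\lceil k/2\rceil$, so that
$2b\leq k+1$. List the alphabet once, and then write out the union of every
two groups. The length is $n+(N-1)n\leq n+2n^2/k$.
\end{proof}

\begin{thm}\label{thm:primes}
For all positive integers $n$ and $k$,
\[
f_k(n)=\frac{n^2}{2k}+O(k^{1-\delta}n^{1+\delta}).
\]
\end{thm}

\begin{proof}
By (\ref{lower}), only the upper bound needs a proof. If
$k^{2-\delta}>n^{1-\delta}$, then $n^2/k<k^{1-\delta}n^{1+\delta}$ and
Lemma~\ref{lem:groups}(i) suffices. So assume that
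$k^{2-\delta}\leq n^{1-\delta}$, which is equivalent to
$k^{1/(1-\delta)}\leq k^{1-\delta}n^\delta$. Put
\[
Y=\max\bigl(x_0,(2m)^{1/(1-\delta)}\bigr)=O(k^{1-\delta}n^\delta).
\]
For $x\geq Y$ let $Q(x)=x+2mx^\delta$. Then $Q(x)\leq2x$, so
$Q(x)^2\leq x^2+6mx^{1+\delta}$. Cut $(x,Q(x)]$ into $m$ half-open intervals
of length $2x^\delta$. Their right ends $y$ satisfy $y^\delta<2x^\delta$, so
each of them contains a prime, by Lemma~\ref{lem:bhp}.

Let $r\geq0$ be the least integer with $n/m^{r+1}<Y$. Then $n/m^j\geq Y$ for
$1\leq j\leq r$, and Lemma~\ref{lem:levels} with $Q_j=Q(n/m^j)$ gives a
sequence of length at most
\[
\sum_{j=1}^{r}\Bigl(\frac{n^2}{m^j}+6m^{1-j\delta}n^{1+\delta}\Bigr)
\leq\frac{n^2}{2k}+O(k^{1-\delta}n^{1+\delta}).
\]
To obtain a $k$-radius sequence, we append a $k$-radius sequence for each
residue class modulo $m^r$. Such a class has fewer than $mY+1$ elements. By
Lemma~\ref{lem:groups}(i), the appended sequences need at most
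$n\bigl(1+2(mY+1)/k\bigr)=O(nY)=O(k^{1-\delta}n^{1+\delta})$ terms in all.
\end{proof}

For large $k$, it is better to group the symbols first.

\begin{thm}\label{thm:large}
For all integers $1\leq k\leq n$,
\[
f_k(n)=\frac{n^2}{2k}
\Bigl(1+O\bigl(k^{-1/2}+(k/n)^{(1-\delta)/2}\bigr)\Bigr).
\]
\end{thm}

\begin{proof}
Again, the lower bound is (\ref{lower}). Let
\[
K=\Bigl\lfloor\min\bigl(k^{1/2},(n/k)^{(1-\delta)/2}\bigr)\Bigr\rfloor,\qquad
b=\Bigl\lfloor\frac{k+1}{K+1}\Bigr\rfloor,\qquad
\lambda=1+\frac1K\leq2.
\]
Since $K^2\leq k$, we have $k\geq Kb\geq(k+1-K)/\lambda\geq k/\lambda^2$.
Also $n/b\geq k/b\geq K$, so $\lceil n/b\rceil\leq\lambda n/b$. By
Lemma~\ref{lem:groups}(ii) and Theorem~\ref{thm:primes},
\[
f_k(n)\leq\frac{\lambda^2n^2}{2Kb}+O(K^{1-\delta}n^{1+\delta}b^{-\delta})
\leq\frac{\lambda^4n^2}{2k}+O\Bigl(\frac{n^2}{k}\,K\,(k/n)^{1-\delta}\Bigr).
\]
Here $\lambda^4=1+O(1/K)$ and $K(k/n)^{1-\delta}\leq1/K$. Finally,
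$1/K\leq2k^{-1/2}+2(k/n)^{(1-\delta)/2}$.
\end{proof}

Substituting $k=\lfloor n^\alpha\rfloor$ in the last two theorems, we obtain
the exponents of \cite{JLT}.

\begin{cor}\label{cor:alpha}
Fix $0<\alpha<1$. Then
$f_{\lfloor n^\alpha\rfloor}(n)=\frac{n^2}{2\lfloor n^\alpha\rfloor}+O(n^\beta)$,
where
\[
\beta=\min\Bigl(1+\delta+(1-\delta)\alpha,\
2-\alpha-\tfrac12\min\bigl(\alpha,(1-\delta)(1-\alpha)\bigr)\Bigr)<2-\alpha.
\]
\end{cor}

Theorem~\ref{thm:primes} also contains their estimate for
$k=\lfloor\log^dn\rfloor$, where $d>0$ is fixed. The error term is then
$O(n^{1+\delta+\varepsilon})$ for every $\varepsilon>0$, with a constant
depending on $d$ and $\varepsilon$.

\section{Conclusions}

Asymptotically shortest $k$-radius sequences can be assembled from periodic
ones. The Chinese remainder theorem brings together any two symbols from
different classes, and the leading coefficient is the sum
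$\sum_{j\geq1}(2k+1)^{-j}=\frac{1}{2k}$. The cases of a constant and of a
growing radius use the same two lemmas of Section~\ref{sec:constr}, with
different periods.

The constant in Theorem~\ref{thm:fixed} grows factorially with $k$, as the
constant in \cite{JLT} does. It is governed by the length of the interval in
Lemma~\ref{lem:coprime}, so a denser supply of pairwise coprime integers
would reduce it. The logarithm has a different source: the periods are
unequal, and this costs a linear number of terms at each of the
$\lceil\log_mn\rceil$ levels. Our method is asymptotic, and it does not give
the exactly optimal $2$-radius sequences that are also constructed in
\cite{JLT}.

\end{document}
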